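\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Hp}{\mathcal{H}^p}
\newcommand{\Nf}{\mathcal{N}_f}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hardy spaces and the sharp multiplicity condition]{Hardy spaces of quasiregular mappings:\\ the sharp multiplicity condition}
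\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Averaged derivative, Hardy spaces, multiplicity, non-tangential maximal function, quasiregular mappings}
\subjclass[2020]{(Primary) 30C65 (Secondary) 30H10}

\begin{abstract}
Adamowicz and Gonz\'alez described the quasiregular mappings of the unit ball of $\Rn$ that lie in $\Hp$ through their boundary values and maximal functions. They assumed that the mapping omits the origin, obeys a two-sided growth estimate, and has multiplicity $O(e^{aR})$, $a<n-1$, on hyperbolic balls of radius $R$. We remove the first two assumptions and find the optimal form of the third. For a nondecreasing, slowly varying function $\ell$, the multiplicity bound $O\big(e^{(n-1)R}(\ell(R)/R)^n\big)$ guarantees the description if and only if $\int^\infty R^{-1}\ell(R)^{-2}\ud R=\infty$. In the divergent case we also characterize $\Hp$ by the averaged derivative and show that the multiplicity bound improves itself. In the convergent case we construct counterexamples in every dimension $n\ge2$.
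\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\Rn$, $n\geq 2$, and let $\sigma$ be the normalized surface measure on $\Sn$. For $0<p<\infty$ the \emph{Hardy space} $\Hp$ consists of the mappings $f:B\to\Rn$ with
\[
\|f\|_{\Hp}:=\sup_{0<r<1}\Big(\int_{\Sn}|f(r\om)|^p\ud\sigma\Big)^{1/p}<\infty .
\]
By the Hardy--Littlewood maximal theorem, an analytic function is in $\Hp$ exactly when its non-tangential maximal function $f^*$ is in $L^p$. For quasiconformal mappings both conditions are also equivalent to the $L^p$-integrability of the non-tangential limit function $\tilde f$, see Zinsmeister~\cite{Z} and Astala--Koskela~\cite{AK}.

Without injectivity, the multiplicity enters the picture. Let $\rho$ be the hyperbolic metric of $B$, normalized by $\rho(0,x)=\log\frac{1+|x|}{1-|x|}$, and put
\[
\Nf(R):=\sup_{x\in B,\ y\in\Rn}\#\big(f^{-1}(y)\cap B_\rho(x,R)\big).
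\]
Adamowicz and Gonz\'alez~\cite[Theorem 1.1]{AG} proved the same equivalences for quasiregular mappings which
\begin{itemize}
\item[(i)] omit the origin,
\item[(ii)] belong to the Miniowitz class, that is, $|f(x)|\le Ce^{\alpha\rho(x,x')}|f(x')|$ for $x,x'\in B$,
\item[(iii)] satisfy the multiplicity condition
\begin{equation}\label{M}\tag{M}
\Nf(R)\le Ce^{aR}\quad\text{for all }R>0\text{ and some }a<n-1 .
\end{equation}
\end{itemize}
Condition \eqref{M} is the M\"obius invariant version of the one under which Koskela, Manfredi and Villamor~\cite{KMV} obtain boundary values. Still assuming (i)--(iii), Adamowicz and Caama\~no~\cite{AC} compared $\Hp$ with conditions on the \emph{averaged derivative}
\[
a_f(x):=\Big(\frac1{|B_x|}\int_{B_x}|Df|^n\Big)^{1/n},\qquad B_x:=B\big(x,\tfrac12(1-|x|)\big).
\]
For Bergman spaces the analogous comparison needs no extra assumptions, see Das~\cite{D}.

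Our goal is to show that (i) and (ii) can be dropped, and to find how far (iii) can be relaxed. We call $\ell:[1,\infty)\to[1,\infty)$ a \emph{gauge} if it is nondecreasing and $\ell(2R)/\ell(R)\to1$ as $R\to\infty$. We consider the condition
\begin{equation}\label{Ml}\tag{$\mathrm M_\ell$}
\Nf(R)\le e^{(n-1)R}\Big(\frac{\ell(R)}R\Big)^n\quad\text{for all }R\geq1 .
\end{equation}
Note that \eqref{M} implies \eqref{Ml} with a constant gauge. The following is our main result.

\begin{theorem}\label{thm-main}
Let $n\geq2$ and let $\ell$ be a gauge such that
\begin{equation}\label{div}
\int_1^\infty\frac{\mathrm dR}{R\,\ell(R)^2}=\infty .
\end{equation}
Let $f:B\to\Rn$ be a $K$-quasiregular mapping satisfying \eqref{Ml}. Then $f$ has a finite non-tangential limit $\tilde f$ almost everywhere, and for every $0<p<\infty$ the following are equivalent:
\begin{itemize}
\item[(1)] $f\in\Hp$;
\item[(2)] $\tilde f\in L^p(\Sn)$;
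\item[(3)] $f^*\in L^p(\Sn)$;
\item[(4)] $I_p(f):=\int_Ba_f(x)^p(1-|x|)^{p-1}\ud x<\infty$;
\item[(5)] $\big((1-|x|)a_f\big)^*\in L^p(\Sn)$.
\end{itemize}
More precisely,
\[
\|f\|_{\Hp}\approx\|\tilde f\|_p\approx\|f^*\|_p\approx|f(0)|+I_p(f)^{1/p}\approx|f(0)|+\big\|\big((1-|x|)a_f\big)^*\big\|_p ,
\]
with constants depending only on $n,K,p,\ell$ and the aperture of the non-tangential regions.
\end{theorem}

Under (i)--(iii), the implications (2)$\Rightarrow$(4)$\Rightarrow$(5) are proved in \cite[Theorem 1.1]{AC}. Their converses are obtained there when, in addition, the multiplicity of $f$ in $B$ is finite.

Condition \eqref{div} is the exact threshold, even for mappings satisfying (i) and (ii).

\begin{theorem}\label{thm-sharp}
Let $n\geq2$ and let $\ell$ be a gauge for which \eqref{div} fails. There are a constant $C$ and $K(n)$-quasiregular mappings $f_1,f_2:B\to\Rn\setminus\{0\}$ in the Miniowitz class, both satisfying $(\mathrm M_{C\ell})$, such that:
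\begin{itemize}
\item[(1)] $f_1\in\Hp$ for all $0<p<\infty$, but on a set of positive measure $f_1^*=\infty$ and $f_1$ has no radial limit;
\item[(2)] $f_2$ has non-tangential limits almost everywhere and $\tilde f_2\in L^p(\Sn)$ for all $0<p<\infty$, but $f_2$ belongs to no $\Hp$.
\end{itemize}
\end{theorem}

For example, the bound $\Nf(R)=O\big(e^{(n-1)R}R^{-n}(\log R)^{\beta}\big)$ guarantees the equivalence of (1)--(3) in Theorem~\ref{thm-main} if and only if $\beta\le n/2$.

The main tool for Theorem~\ref{thm-main} is Lemma~\ref{lem-key}, which takes over the role of the Jones lemma in~\cite{AG}. It says that, on a definite part of every boundary cube, the oscillations of $f$ along a radius have a controlled sum. Estimating them one by one through \eqref{Ml} leads to the series $\sum\ell(j)/j$, which diverges for every gauge. We use instead a square function in the \emph{generation} index, together with a bootstrap. The lemma has further consequences under the assumptions of Theorem~\ref{thm-main}.
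\smallskip

\noindent(1) Proposition~\ref{prop-mean} is a submean value property for mappings that may vanish.

\noindent(2) Corollary~\ref{cor-JW} places $f$ in $\Hp$ for some $p=p(n,K,\ell)>0$.

\noindent(3) Theorem~\ref{thm-gap} shows that $f$ must in fact satisfy \eqref{M} for some $a<n-1$. Thus the mappings in Theorem~\ref{thm-main} turn out to be precisely those with property (iii). There is a gap in the possible growth of $\Nf$, and \eqref{div} tells where it ends.
\smallskip

Several ideas come from elsewhere. The passage from a submean value property to the maximal function follows \cite{Z,AK}, and our square function is modelled on the $\beta$-numbers of Jones~\cite{J}. We read \eqref{Ml} as saying that the values of $f$ along a random radius are hard to predict. For nearest-neighbour walks on $\mathbb Z$, unpredictability was studied by Benjamini, Pemantle and Peres~\cite{BPP}, and the optimal rate was found by H\"aggstr\"om--Mossel~\cite{HM} and Hoffman~\cite{Ho}. The hierarchy of random drifts in Section~\ref{sec-sharp} is a multiplicative, vector-valued variant of the construction in~\cite{HM}. To turn it into a quasiregular mapping we interpolate between Zorich maps of increasing frequency. In $\R^3$, a related interpolation between the identity and the identity plus a Zorich map is due to Nicks and Sixsmith~\cite{NS}.

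\section{Preliminaries}

\subsection{Quasiregular mappings}
A continuous mapping $f\in W^{1,n}_{loc}(B,\Rn)$ is \emph{$K$-quasiregular} if $|Df|^n\le KJ_f$ almost everywhere. If it is nonconstant, then it is open and discrete, and
\[
\int_E(\varphi\circ f)J_f\ud x=\int_{\Rn}\varphi(y)\,\#(f^{-1}(y)\cap E)\ud y
\]
for Borel sets $E\subset B$ and Borel functions $\varphi\geq0$, see~\cite{R}. We fix an aperture $\kappa_0>0$ and write $\Gamma(\om):=\{x\in B:|x-\om|<(1+\kappa_0)(1-|x|)\}$ and $u^*(\om):=\sup_{\Gamma(\om)}|u|$.

For a gauge we put $\ell_k:=\ell(2^k)$. Then $\ell_{k+1}/\ell_k\to1$, so $\ell_k=e^{o(k)}$, and \eqref{div} means that $\sum\ell_k^{-2}=\infty$.

Until the end of Section~\ref{sec-char}, $f$ is a nonconstant $K$-quasiregular mapping satisfying \eqref{Ml}. Constants depend only on $n,K,\ell,\kappa_0$ and the exponents involved. Set
\[
d(x):=\sup_{B_\rho(x,1)}|f-f(x)|>0 .
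\]
Estimates of the following kind are standard for bounded multiplicity, cf.~\cite[Section 3.1]{AC}.

\begin{lem}\label{lem-local}
For each fixed $R>0$ and all $x\in B$,
\[
\sup_{B_\rho(x,R)}|f-f(x)|\approx_R\Big(\int_{B_\rho(x,R)}J_f\Big)^{1/n}\approx_Rd(x).
\]
In particular $d(x)\approx(1-|x|)a_f(x)$, and $d(x)\approx_Rd(x')$ whenever $\rho(x,x')\le R$.
\end{lem}

\begin{proof}
By M\"obius invariance we may assume that $x=0$, and also that $f(0)=0$. Put $L(R):=\sup_{B_\rho(0,R)}|f|$. Given $0<r<R$, let $\lambda:=\log(L(R)/L(r))$ and $u:=\min\{\lambda,\log^+(|f|/L(r))\}$. Then $u=0$ on $B_\rho(0,r)$. Since $f$ is open, $u$ takes the value $\lambda$ on each sphere $\partial B_\rho(0,t)$ with $t\ge R$. The Sobolev embedding on spheres, the Poincar\'e inequality and a change of variables give
\[
\lambda^n\lesssim_{r,R}\int_{B_\rho(0,R+1)}|\nabla u|^n\le K\Nf(R+1)\int_{L(r)<|y|<L(R)}\frac{\mathrm dy}{|y|^n}\lesssim_R\lambda .
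\]
Hence $L(R)\approx_{r,R}L(r)$. Next, the oscillation of $f$ on $\partial B_\rho(0,t)$ is at least $L(R/2)$ for $R/2<t<R$. The embedding on spheres therefore yields $L(R/2)^n\lesssim_R\int_{B_\rho(0,R)}J_f\lesssim_RL(R)^n$.
\end{proof}

\subsection{Dyadic cubes and the associated process}
Let $\Q_0:=\{\Sn\}$. For $j\geq1$ let $\Q_j$ consist of the radial projections to $\Sn$ of the dyadic cubes of side $2^{1-j}$ in the faces of $[-1,1]^n$. We regard $\PP=\sigma$ as a probability. Conditioning on the partition $\Q_j$ is denoted by $\E_j,\PP_j$, and conditioning on one cube by $\E_Q,\PP_Q$. Stopping times refer to this filtration.

For $Q\in\Q_j$ with centre $\om_Q$ let $x_Q:=(1-2^{-j})\om_Q$; for $j=0$ this is the origin. On $Q$ define
\[
F_j:=f(x_Q),\qquad d_j:=C_0\,d(x_Q).
\]
By Lemma~\ref{lem-local} we can choose constants $C_0,L\geq1$ so that
\begin{equation}\label{steps}
|F_{j+1}-F_j|\le d_j,\qquad L^{-1}\le d_{j+1}/d_j\le L .
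\end{equation}
The same lemma shows that
\begin{equation}\label{cone}
|f(x)-F_j(\om)|\lesssim d_j(\om)\approx(1-|x|)a_f(x)\quad\text{if }x\in\Gamma(\om),\ \ 2^{-j-1}<1-|x|\le2^{-j}.
\end{equation}
The multiplicity condition will be used in the following form.

\begin{lem}\label{lem-sb}
If $Q\in\Q_i$, $m\geq1$, $y\in\Rn$ and $\lambda>0$, then
\[
\E_Q\big[d_{i+m}^n\one_{\{|F_{i+m}-y|+d_{i+m}\le\lambda\}}\big]\lesssim\Big(\frac{\ell(m)}m\lambda\Big)^n .
\]
\end{lem}

\begin{proof}
Consider the subcubes $Q'\in\Q_{i+m}$ of $Q$ on which the indicator equals one. The balls $B_\rho(x_{Q'},1)$ have bounded overlap, lie in $B_\rho(x_Q,m\log2+C)$, and are mapped into $\overline B(y,\lambda)$. By Lemma~\ref{lem-local} and a change of variables,
\[
\sum_{Q'}d(x_{Q'})^n\lesssim\Nf(m\log2+C)\lambda^n\lesssim2^{m(n-1)}(\ell(m)\lambda/m)^n .
\]
It remains to note that $\sigma(Q')\approx2^{-m(n-1)}\sigma(Q)$.
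\end{proof}

\section{Multiplicity and the oscillation of quasiregular mappings}

In this section we show that \eqref{div} forces $d_j$ to decay geometrically along most radii. If it did not, the path $j\mapsto F_j$ would be nearly affine on most long intervals. Its future could then be predicted more accurately than Lemma~\ref{lem-sb} allows. We begin with a deterministic statement about nearly affine behaviour.

Let $J$ be an interval of $2^m$ integers. Its \emph{dyadic subintervals} are those obtained by repeated bisection. Let $V_j=(w_j,u_j)\in\R\times\Rn$, $j\in J$, satisfy $|u_j|\le w_j$, and write $V(I)=(w(I),u(I)):=\sum_{j\in I}V_j$. Define $\beta_I$ by
\[
\beta_I\,w(I)=\max_{I'}\Big|V(I')-\frac{|I'|}{|I|}V(I)\Big|,
\]
where $I'$ runs over the initial segments of $I$. If $w(I)=0$ we put $\beta_I=0$.

\begin{lem}\label{lem-beta}
With the sum taken over all dyadic subintervals of $J$,
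\[
\sum_I\beta_I^2w(I)\lesssim w(J)+\sum_{j\in J}w_j\log\frac{w_j|J|}{w(J)} .
\]
\end{lem}

\begin{proof}
Always $\beta_I\le2$, and $\beta_I=0$ if $|I|=1$. Let $I$ have halves $I_1,I_2$ and $w(I)>0$. Define $b_I$ by $b_Iw(I)=|V(I_1)-\frac12V(I)|$. Then
\[
\beta_Iw(I)\le b_Iw(I)+\max_{r=1,2}\beta_{I_r}w(I_r).
\]
If $b_I\le\frac1{10}$, we use $w(I_r)\le\frac35w(I)$ and $(x+y)^2\le3x^2+\frac32y^2$. Otherwise we use $\beta_I\le20b_I$. In both cases
\[
\beta_I^2w(I)\le400\,b_I^2w(I)+\tfrac9{10}\big(\beta_{I_1}^2w(I_1)+\beta_{I_2}^2w(I_2)\big).
\]
Thus $\sum\beta_I^2w(I)\lesssim\sum b_I^2w(I)$.

Let $\Phi(w,u):=w\log w+|u|^2/w$, with $\Phi(0,0)=0$. If $V=(w,u)$ is the midpoint of $V'=(w',u')$ and $V''$, then the Jensen gaps of the two summands of $\Phi$ are at least $(w'-w)^2/(2w)$ and $|u'-w'u/w|^2/(4w)$. Since $|u|\le w$, they add up to at least $c|V'-V|^2/w$. Consequently
\[
b_I^2w(I)\lesssim\sum_{r=1,2}|I_r|\,\Phi\Big(\frac{V(I_r)}{|I_r|}\Big)-|I|\,\Phi\Big(\frac{V(I)}{|I|}\Big).
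\]
The right-hand sides telescope, and the lemma follows from $|u_j|^2/w_j\le w_j$.
\end{proof}

Next we measure how unevenly the $d_j$ have to be distributed. A \emph{test array of order $k$} is a family $w_j=d_j\one_{\{j<\tau\}}$, $j\in J$, considered on a cube $Q\in\Q_i$ and not identically zero there. Here $J\subset[i,\infty)$ is an interval of $2^k$ integers and $\tau$ is a stopping time. Put
\[
\|w\|_q:=\Big(2^{-k}\sum_{j\in J}\E_Qw_j^q\Big)^{1/q},\qquad\Theta_k:=\inf\frac{\|w\|_n}{\|w\|_1}\in[1,\infty),
\]
where the infimum is over all test arrays of order $k$.

\begin{lem}\label{lem-rec}
For every $m\geq0$,
\[
\sum_{0\le k<m}\min\{1,\Theta_k^2/\ell_k^2\}\lesssim1+\log\Theta_m .
\]
\end{lem}

\begin{proof}
Fix a test array of order $m$, and put $u_j:=(F_{j+1}-F_j)\one_{\{j<\tau\}}$ and $\bar w:=w(J)/|J|$. Jensen's inequality gives
\[
2^{-m}\sum_{j\in J}\E_Q\Big[w_j\log\frac{w_j}{\|w\|_1}\Big]\le\frac n{n-1}\|w\|_1\log\frac{\|w\|_n}{\|w\|_1},\qquad\E_Q\Big[\bar w\log\frac{\bar w}{\|w\|_1}\Big]\geq0 .
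\]
Hence, by Lemma~\ref{lem-beta},
\begin{equation}\label{upper}
\E_Q\sum_I\beta_I^2w(I)\lesssim\Big(1+\log\frac{\|w\|_n}{\|w\|_1}\Big)\E_Qw(J).
\end{equation}

We now bound each term from below. Let $k\le m-2$, and let $I$ be a dyadic subinterval of length $2^{k+2}$ with consecutive quarters $I_1,\dots,I_4$. For $0<\beta\le\frac1{20}$ consider the event $G:=\{w(I)>0,\ \beta_I\le\beta\}$. On $G$ every subinterval $I'$ of $I$ satisfies
\begin{equation}\label{flat}
\Big|V(I')-\frac{|I'|}{|I|}V(I)\Big|\le2\beta w(I).
\end{equation}
So on $G$ we have $w(I_r)\geq w(I)/7$ for each $r$. In particular $w(I_4)>0$, whence $\tau>\max I_3$.

Let $t:=\min I_2$. The quantities
\[
s:=w(I_1),\qquad y_j:=F_t+(j-t)2^{-k}u(I_1),\qquad\lambda:=42(\beta+2^{-k})s
\]
are constant on the cubes of $\Q_t$. Applying \eqref{flat} to $I_1$, $[t,j)$ and $\{j\}$, we see that on $G$
\begin{equation}\label{pred}
|F_j-y_j|+d_j\le\lambda\qquad\text{for all }j\in I_3 .
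\end{equation}
Let $\tau'$ be the first $j\in I_3$ at which the inequality in \eqref{pred} fails, with $\tau'=\infty$ if there is none. This is a stopping time. On each subcube $Q'\in\Q_t$ of $Q$ with $\PP_{Q'}(G)>0$, the family $w'_j:=d_j\one_{\{j<\tau'\}}$, $j\in I_3$, is a test array of order $k$. Since $2^k\le j-t<2^{k+1}$, Lemma~\ref{lem-sb} gives $\|w'\|_n\lesssim2^{-k}\ell_k\lambda$. On the other hand $\|w'\|_1\geq2^{-k}\frac s7\PP_{Q'}(G)$. By the definition of $\Theta_k$,
\[
\PP_{Q'}(G)\lesssim(\beta+2^{-k})\ell_k/\Theta_k .
\]
Take $\beta:=c_0\min\{1,\Theta_k/\ell_k\}$ with a small constant $c_0$. As $2^{-k}\ell_k\to0$, there is a constant $k_0$ such that $\PP_{Q'}(G)\le\frac1{14}$ for $k\geq k_0$. Then $\E_Q[w(I)\one_G]\le7\E_Q[s\one_G]\le\frac12\E_Qw(I)$, and so
\[
\E_Q[\beta_I^2w(I)]\geq\tfrac12\beta^2\E_Qw(I).
\]
Sum over $I$ and over $k_0\le k\le m-2$, compare with \eqref{upper}, and take the infimum over test arrays. The remaining values of $k$ contribute at most $k_0+1$ to the sum in the lemma.
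\end{proof}

From here to the end of Section~\ref{sec-char} we assume \eqref{div}. We can now prove the key lemma.

\begin{lem}\label{lem-key}
There is a constant $s_0\geq1$ such that $\PP_i\big(\sum_{j\geq i}d_j>s_0d_i\big)\le\frac12$ for all $i\geq0$.
\end{lem}

\begin{proof}
\emph{Step 1: $\Theta_m$ grows exponentially.} Let $X_m$ be the sum in Lemma~\ref{lem-rec}. For a constant $0<c<1$ we have $\Theta_m^2\geq Y_m:=ce^{cX_m}$, and therefore
\[
Y_{m+1}\geq Y_m\exp\big(c\min\{1,Y_m/\ell_m^2\}\big).
\]
Choose $m_1$ so that $\ell_{m+1}^2\le e^c\ell_m^2$ for $m\geq m_1$. Whenever $Y_m\le\ell_m^2$, we have
\[
\frac1{Y_m}-\frac1{Y_{m+1}}\geq\frac c{2\ell_m^2}.
\]
Since $1/Y_m\le1/c$ and $\sum\ell_m^{-2}=\infty$, there is a constant $m_2$ such that $Y_m>\ell_m^2$ for some $m\in[m_1,m_2]$. For such $m$ we get $Y_{m+1}\geq e^cY_m>\ell_{m+1}^2$. By induction,
\begin{equation}\label{theta}
\Theta_m^2\geq e^{c(m-m_2)}\qquad\text{for }m\geq m_2 .
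\end{equation}

\emph{Step 2.} Let $Q\in\Q_i$ and normalize $f$ so that $d_i=1$ on $Q$. Suppose that $s\geq1$ and $\PP_Q(\sum_{j\geq i}d_j>s)>\frac12$. Let $\tau$ be the first $j>i$ with $d_i+\dots+d_{j-1}>s$, and let $w_j:=d_j\one_{\{j<\tau\}}$. Then $\E_Q\sum_{j\geq i}w_j>s/2$. By \eqref{steps}, $|F_j-F_i|+d_j\le(1+L)s$ for $i\le j<\tau$.

Fix $m_3\geq\max\{1,m_2\}$. If $s$ is large in terms of $m_3$ and $L$, then the terms with $j<i+2^{m_3}$ add up to at most $s/4$. Hence for some $m\geq m_3$ the interval $J=[i+2^m,i+2^{m+1})$ has $\E_Qw(J)\geq s/(8m^2)$. The corresponding test array satisfies $\|w\|_1\geq2^{-m}s/(8m^2)$, while $\|w\|_n\lesssim2^{-m}\ell_ms$ by Lemma~\ref{lem-sb}. Thus $\Theta_m\lesssim m^2\ell_m=e^{o(m)}$. This contradicts \eqref{theta} if the constant $m_3$ is large enough.
\end{proof}

\begin{cor}\label{cor-decay}
For every sufficiently small $\gamma>0$ there is $\theta<1$ such that
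\[
\E_i\,d_{i+m}^\gamma\lesssim\theta^md_i^\gamma\qquad\text{for all }i,m\geq0 .
\]
In particular, $f$ has the finite non-tangential limit $\tilde f=\lim F_j$ almost everywhere.
\end{cor}

\begin{proof}
Let $U_i:=\sum_{j\geq i}d_j$ and $s\geq1$. At the first time $\tau$ with $d_i+\dots+d_{\tau-1}>sd_i$, this sum is at most $(1+L)sd_i$, and $d_\tau\le L^2sd_i$. Lemma~\ref{lem-key}, applied at time $\tau$, gives
\[
\PP_i(U_i>Asd_i)\le\tfrac12\PP_i(U_i>sd_i),\qquad A:=1+L+L^2s_0 .
\]
Hence $\E_iU_i^\gamma\approx d_i^\gamma$ for all small $\gamma\in(0,1)$. By concavity and Lemma~\ref{lem-key},
\[
\E_i(U_i^\gamma-U_{i+1}^\gamma)\geq\gamma d_i\,\E_iU_i^{\gamma-1}\geq\tfrac\gamma2s_0^{\gamma-1}d_i^\gamma\geq(1-\theta)\E_iU_i^\gamma
\]
for some $\theta<1$. Iteration proves the estimate. Since $U_0<\infty$ almost everywhere, the last assertion follows from \eqref{steps} and \eqref{cone}.
\end{proof}

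We close the section with the submean value property. No Harnack inequality for $|f|$ is available, so we work with the sum of the modulus and the oscillation.

\begin{prop}\label{prop-mean}
Let $y\in\Rn$ and $X_j:=|F_j-y|+d_j$. There is a constant $c>0$ such that
\begin{equation}\label{stay}
\PP_i\Big(\inf_{j\geq i}X_j\geq cX_i\Big)\geq c\qquad\text{for all }i\geq0 .
\end{equation}
Consequently, $(|F_i|+d_i)^q\lesssim\E_i|\tilde f|^q$ for every $q>0$.
\end{prop}

\begin{proof}
Fix $Q\in\Q_i$. By \eqref{steps}, the values of $d_{i+m}$ on $Q$ are covered by $O(m)$ intervals $[\lambda,2\lambda]$. Applying Lemma~\ref{lem-sb} to each of them, we obtain
\[
\PP_Q\big(|F_{i+m}-y|\le2s_0d_{i+m}\big)\lesssim m^{1-n}\ell(m)^n .
\]
Fix a constant $m$ for which this probability is less than one. Then $|F_{i+m}-y|>2s_0d_{i+m}$ on some subcube $Q'\in\Q_{i+m}$ of $Q$. By Lemma~\ref{lem-key}, on at least half of $Q'$ we have
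\[
|F_j-y|\geq\tfrac12|F_{i+m}-y|\geq\tfrac13X_{i+m}\qquad\text{for all }j\geq i+m .
\]
Since $X_{j+1}\approx X_j$ and $\sigma(Q')\approx\sigma(Q)$, this proves \eqref{stay}. For the last assertion take $y=0$ and note that $X_j\to|\tilde f|$ almost everywhere.
\end{proof}

\section{Characterization of Hardy spaces}\label{sec-char}

We first prove the main theorem and then give two applications of the preceding section.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $f$ is nonconstant. The limit $\tilde f$ exists by Corollary~\ref{cor-decay}. Put $d^*:=\sup_jd_j$. By \eqref{cone},
\[
f^*\lesssim\sup_j(|F_j|+d_j),\qquad\big((1-|x|)a_f\big)^*\approx d^*,\qquad I_p(f)\approx\sum_j\E\,d_j^p .
\]

{\bf(3)$\Rightarrow$(1)$\Rightarrow$(2).} The region $\Gamma(\om)$ contains the radius ending at $\om$. With Fatou's lemma this gives $\|\tilde f\|_p\le\|f\|_{\Hp}\le\|f^*\|_p$.

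{\bf(2)$\Rightarrow$(3) and (5).} Proposition~\ref{prop-mean} gives $(f^*+d^*)^{p/2}\lesssim\sup_j\E_j|\tilde f|^{p/2}$. By Doob's inequality in $L^2$,
\[
|f(0)|+\|f^*\|_p+\|d^*\|_p\lesssim\|\tilde f\|_p .
\]

{\bf(5)$\Rightarrow$(2) and (4).} Let $q>0$. We claim that
\begin{equation}\label{gl}
\Big\|\Big(\sum_jd_j^q\Big)^{1/q}\Big\|_p\lesssim\|d^*\|_p .
\end{equation}
Corollary~\ref{cor-decay} with $\gamma\le q$ yields $\E_i(\sum_{j\geq i}d_j^q)^{\gamma/q}\lesssim d_i^\gamma$. Let $S:=\sum_{j\le N}d_j^q$, a bounded function, and let $\tau$ be the first index at which the partial sums exceed $\lambda>0$. If $S>2\lambda$ and $(d^*)^q\le\varepsilon\lambda$, then $\sum_{j\geq\tau}d_j^q>d_\tau^q/\varepsilon$. Hence
\[
\PP\big(S>2\lambda,\ (d^*)^q\le\varepsilon\lambda\big)\lesssim\varepsilon^{\gamma/q}\,\PP(S>\lambda).
\]
We integrate this good-$\lambda$ inequality against $\lambda^{p/q-1}\ud\lambda$, choose $\varepsilon$ small, and let $N\to\infty$. This proves \eqref{gl}. The choice $q=p$ gives $I_p(f)\lesssim\|d^*\|_p^p$. The choice $q=1$ gives $\|\tilde f\|_p\lesssim|f(0)|+\|d^*\|_p$, because $|\tilde f|\le|f(0)|+\sum_jd_j$.

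{\bf(4)$\Rightarrow$(5).} This follows from $(d^*)^p\le\sum_jd_j^p$.
\end{proof}

\subsection*{Membership in a Hardy space}
The following statement extends the Jerison--Weitsman type theorem of~\cite{AG} to mappings that need not omit any value.

\begin{cor}\label{cor-JW}
Under the assumptions of Theorem~\ref{thm-main} there is $p=p(n,K,\ell)>0$ such that $\|f-f(0)\|_{\Hp}\lesssim a_f(0)$.
\end{cor}

\begin{proof}
For $p=\gamma$, Corollary~\ref{cor-decay} gives $I_p(f)\lesssim d_0^p\approx a_f(0)^p$. Apply Theorem~\ref{thm-main} to $f-f(0)$.
\end{proof}

\subsection*{A gap in the growth of the multiplicity}

\begin{theorem}\label{thm-gap}
Under the assumptions of Theorem~\ref{thm-main}, $f$ satisfies \eqref{M} with $C$ and $a<n-1$ depending only on $n,K,\ell$.
\end{theorem}

\begin{proof}
By M\"obius invariance it suffices to count the preimages of a point $y$ in $B_\rho(0,R)$. Let $X_j$ be as in Proposition~\ref{prop-mean}. Put $\tau_0=0$, and let $\tau_{k+1}$ be the first $j>\tau_k$ with $X_j<cX_{\tau_k}$. By \eqref{stay}, $\PP(\tau_k<\infty)\le(1-c)^k$. If $\tau_k=\infty$, then $\inf_jX_j\geq C^{-k}X_0$, since $X_{j+1}\approx X_j$. Thus $\E(X_0/X_m)^\gamma\lesssim1$ for small $\gamma$. As $d_0\le X_0$, Corollary~\ref{cor-decay} and the Cauchy--Schwarz inequality give
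\[
\E(d_m/X_m)^{\gamma/2}\lesssim\theta^{m/2}.
\]
Each preimage in question lies within a bounded hyperbolic distance of some $x_Q$ with $Q\in\Q_m$ and $m\le R/\log2+C$. On such a cube $X_m\lesssim d_m$. So there are $O(2^{m(n-1)}\theta^{m/2})$ such cubes in $\Q_m$, and each accounts for boundedly many preimages. Summation over $m$ completes the proof.
\end{proof}

By Theorems~\ref{thm-main} and~\ref{thm-sharp}, this self-improvement fails for large multiples of any gauge violating~\eqref{div}.

\section{Sharpness of the multiplicity condition}\label{sec-sharp}

This section contains the proof of Theorem~\ref{thm-sharp}. We reverse the previous procedure: first we prescribe $F_j$ and $d_j$, and then we build a mapping from them. Here $x$ denotes a point of $\R^{n-1}$, $\ee$ is the last coordinate vector of $\Rn$, and $\PP,\E$ refer to Lebesgue measure on $[0,1]^{n-1}$.

\subsection*{Lacunary series of Zorich maps}
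Let $\co$ be the $1$-periodic function with $\co(u)=1-4|u|$ for $|u|\le\frac12$, and let $\si(u):=\co(u-\frac14)$. The map
\[
h(x):=\Big(\si(x_1),\dots,\si(x_{n-1}),\ \prod_i\sgn\co(x_i)\cdot\min_i|\co(x_i)|\Big)
\]
is Lipschitz, $1$-periodic in each variable, and has mean zero. Its values lie on the double pyramid $\max_{i<n}|y_i|+|y_n|=1$. The Zorich map $Z(y',y_n):=e^{y_n}h(y')/|h(y')|$ is quasiregular, and each set $Z^{-1}(y)$ has boundedly many points in any unit ball.

The next lemma is proved in the Appendix.

\begin{lem}\label{lem-interp}
There are an integer $b>16$ and $0<\delta<1$, depending only on $n$, with the following property. Let $d_j:\R^{n-1}\to(0,\infty)$ and $v_j:\R^{n-1}\to\Rn$, $j\geq1$, be locally Lipschitz, with
\begin{equation}\label{coef}
\tfrac18\le d_{j+1}/d_j\le8,\qquad|v_j|\le\delta d_j,\qquad|\nabla d_j|+|Dv_j|\le\delta b^jd_j .
\end{equation}
Put $\Delta_j(x):=d_j(x)h(b^jx)+v_j(x)$ and $F_j:=\Delta_1+\dots+\Delta_j$. Then there is a locally Lipschitz map $g:\R^{n-1}\times(0,b^{-1}]\to\Rn$ such that $g(x,b^{-j})=F_j(x)$ and, with constants depending only on $n$,
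\[
|Dg(x,s)|^n\approx-J_g(x,s)\approx\big(b^jd_j(x)\big)^n\qquad\text{for a.e. }(x,s)\text{ with }b^{-j-1}<s<b^{-j}.
\]
\end{lem}

\subsection*{The choice of coefficients}
Suppose that \eqref{div} fails, and put $\beta_k:=1/\ell_k$. This sequence is nonincreasing and square summable, so $\beta_k=o(k^{-1/2})$. Let $k_0$ be a large integer. In particular we require $2nk^2\le2^{k-3}$ and $\sqrt n\beta_k\le\frac12$ for $k\geq k_0$. Digits always refer to expansions in base $b$.

The \emph{level} of a positive integer $t$ is the largest $k$ such that $2^k$ divides $t$. For $t$ of level $k\geq k_0$ put
\[
\xi_t(x):=\big(\co(b^{t+(l-1)k^2}x_1)\big)_{l=1}^n,\qquad W_t:=(t,t+nk^2],\qquad A_t:=[t+2^{k-2},t+2^{k-1}).
\]
We call $W_t$ the \emph{window} of $t$, and say that $t$ is \emph{active} at the times $j\in A_t$. At any time at most one index of each level is active. In passing from $j-1$ to $j$, only the two levels just above the level of $j$ can be switched on or off.

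The vector $\xi_t$ does not depend on the first $t$ digits of $x$. In its $l$-th coordinate, replace the digits that follow the $l$-th block of $k^2$ digits of $W_t$ by independent auxiliary digits. This produces a vector $\hat\xi_t$, uniformly distributed on $[-1,1]^n$, with $|\xi_t-\hat\xi_t|\lesssim b^{-k^2}$. Indices with disjoint windows have independent $\hat\xi_t$.

For $|z|\le\frac12$ let $\Lambda(z)$ be $|\ee+z|$ times the rotation that takes $\ee$ to the direction of $\ee+z$ and fixes all vectors orthogonal to both. This conformal matrix depends smoothly on $z$, and $\Lambda(z)\ee=\ee+z$. Define
\[
\Lambda_j:=\prod_{k\text{ even}}\Lambda(\beta_k\xi_t),\qquad\zeta_j:=\sum_{k\text{ odd}}2^{-k/2}\xi_t .
\]
Here $t$ runs over the indices active at $j$, $k$ is the level of $t$, and higher levels stand to the left in the product. We write $\Lambda_j^m,\zeta_j^m$ when only the levels $k<m$ are kept. The matrices $\Lambda_j$ will spread the values of the mapping at large scales, and the vectors $\zeta_j$ at small ones.

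The even-level indices active at $j$ have disjoint windows. Moreover, $\E\Lambda(\beta_k\hat\xi_t)\ee=\ee$ and $\E|\ee+\beta_k\hat\xi_t|^r\le1+C\beta_k^2$ for $r=2,n$. Since the norm is multiplicative on conformal matrices, we obtain, uniformly in $j$ and $m\le\infty$,
\begin{equation}\label{mom}
\E\|\Lambda_j^m\|^n\le2,\qquad\E|\Lambda_j^m\ee-\ee|^2=o(1)\quad\text{as }k_0\to\infty .
\end{equation}
In particular $\|\Lambda_j^m\|=|\Lambda_j^m\ee|$ is close to $1$ in $L^2$. We also have the pointwise bound $\|\Lambda_j^m\|^{\pm1}\le e^{o(\sqrt m)}$ as $m\to\infty$.

We call $[2^q,2^{q+1})$ the $q$-th \emph{epoch}. Let $\epsilon_1:=0$. For $q\geq1$ let $\epsilon_j:=1$ on the first half of the $q$-th epoch and $\epsilon_j:=-1$ on the second. With $\kappa:=\delta/4$ set
\[
\Delta_j^0:=\kappa\epsilon_j\Lambda_j\ee+\|\Lambda_j\|\big(h(b^jx)+\zeta_j+\vartheta_j\big),
\]
where the constant vector $\vartheta_j$ is determined by $\E\Delta_j^0=\kappa\epsilon_j\ee$. By \eqref{mom}, $\vartheta_j$ is uniformly small when $k_0$ is large, and so is $\zeta_j$.

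\begin{lem}\label{lem-conc}
Let $X_j^m:=\big(\Lambda_j^m\ee,\ \|\Lambda_j^m\|,\ \|\Lambda_j^m\|(h(b^jx)+\zeta_j^m+\vartheta_j)\big)$. There are numbers $\eta_m\to0$ such that, for every interval $I$ of at most $2^m$ positive integers,
\[
\PP\Big(\Big|\sum_{j\in I}(X_j^m-\E X_j^m)\Big|>\eta_m2^m\Big)\le\exp\big(-2^{\sqrt m/2}\big).
\]
\end{lem}

\begin{proof}
As $|X_j^m|\le Ce^{o(\sqrt m)}$, only large $m$ matter. Let $m':=m-\lceil\sqrt m\rceil$. Since $\sum_{k=m'}^m\beta_k\to0$, we have $|X_j^m-X_j^{m'}|\le o(1)\|\Lambda_j^{m'}\|$. The last norm is a component of $X_j^{m'}$ with bounded mean. So it suffices to prove the estimate with $X_j^{m'}$ in place of $X_j^m$.

This variable does not depend on the digits in positions up to $j-2^{m'}$. It changes by $o(1)$ if the digits after position $j+2^{m'}$ are deleted. After the deletion, the terms in each residue class modulo $2^{m'+1}$ are independent, and there are at most $2^{m-m'}$ of them. By Hoeffding's inequality, their centred sum exceeds $2^{m-m'}/m$ in norm with probability at most $C\exp(-2^{\sqrt m}e^{-o(\sqrt m)})$. Now sum over the residue classes.
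\end{proof}

Finally we choose the amplitudes. Let $\varphi_1,\varphi_2,\dots$ be bounded Lipschitz functions on $\R^{n-1}$, each with a positive infimum; they will be specified at the end. Put
\[
a_q:=2^{-q}+\sum_{l\geq1}2^{-|q-q_l|}\varphi_l ,
\]
where the integers $q_1<q_2<\dots$ increase so quickly that
\begin{equation}\label{amp}
|\nabla\log a_q|\le\tfrac\delta42^q,\qquad\sum_{q\geq0}\|a_q\|_\infty\Big(\eta_{q+1}+\beta_q+\frac1{q+1}\Big)<\infty .
\end{equation}
The first requirement can be met because the $l$-th term contributes at most $C_l\min\{2^{-q},2^{-|q-q_l|}\}\le C_l2^{-q_l/2}$ to $2^{-q}|\nabla\log a_q|$. The second can be met because the bracket tends to zero. Note that $\frac12\le a_{q+1}/a_q\le2$.

For $j$ in the $q$-th epoch define
\[
\alpha_j:=2^{-q}a_q,\qquad\Delta_j:=\alpha_j\Delta_j^0,\qquad d_j:=\alpha_j\|\Lambda_j\|,\qquad v_j:=\Delta_j-d_jh(b^jx).
\]
If $t$ has level $k$ and is active at $j$, then $|D\xi_t|\lesssim b^{j-2^{k-3}}$. It follows that \eqref{coef} holds for large $k_0$. By \eqref{amp}, $\|a_q\|_\infty\lesssim q+1$, so that
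\begin{equation}\label{dsmall}
d_j\le j^{-1+o(1)}\qquad\text{uniformly in }x,\text{ as }j\to\infty .
\end{equation}
From now on, constants may depend on all the data of the construction.

\subsection*{The multiplicity estimate}
We need an elementary smoothing lemma. In it, cubes have sides parallel to the axes.

\begin{lem}\label{lem-smooth}
Let $G_1,\dots,G_N$ be independent random vectors in $\Rn$ with $|G_l-Y_l|_\infty\le r_l$. Assume that $Y_l$ is uniformly distributed on a cube of side $M_l$ for $l<N$, and that $Y_N$ has a density bounded by $\mu$. Then for all $y\in\Rn$ and $r_0>0$,
\[
\PP\Big(\Big|\sum_lG_l-y\Big|_\infty\le r_0\Big)\le\mu\,(2r_0+2r_1)^n\prod_{l<N}\Big(1+\frac{2r_{l+1}}{M_l}\Big)^n .
\]
\end{lem}

\begin{proof}
Let $p_l(y):=\PP(|G_1+\dots+G_l-y|_\infty\le r_0)$ and $\psi_l(y):=\sup_{|z|_\infty\le r_{l+1}}p_l(y+z)$. Then $\int\psi_0=(2r_0+2r_1)^n$, and
\[
p_l(y)=\E\,p_{l-1}(y-G_l)\le\E\,\psi_{l-1}(y-Y_l).
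\]
For $l<N$ this bounds $\psi_l$ by $M_l^{-n}$ times the convolution of $\psi_{l-1}$ with the indicator of a cube of side $M_l+2r_{l+1}$. For $l=N$ it gives $p_N\le\mu\int\psi_{N-1}$.
\end{proof}

\begin{prop}\label{prop-spread}
Let $C_1\geq1$, and let $Y\subset\Rn$ have at most $C_1$ points in each unit ball. If $Q\subset[0,1]^{n-1}$ is a $b$-adic cube of side $b^{-i}$, $i\geq0$, and $J>i$ is an integer, then
\[
\PP_Q\big(\dist(F_J,Y)\le C_1d_J\big)\lesssim_{C_1}\Big(\frac{\ell(J-i)}{J-i}\Big)^n .
\]
\end{prop}

\begin{proof}
We may assume that $J-i$ is large. Let $m$ be the largest even integer with $6\cdot2^m\le J-i$. We have to prove the bound $C(2^m\beta_m)^{-n}$.

Let $\mathcal K$ consist of $m$ and the odd integers in $[k_0,m)$. For $k\in\mathcal K$ let $t_k$ be the index of level $k$ with $4\cdot2^k\le J-t_k<6\cdot2^k$. Then $t_k>i$, $t_k\geq J/7$, and $t_{k'}>t_k+2^k$ for $k'<k$. Fix all digits of all coordinates of $x\in Q$, except the digits of $x_1$ in the windows $W_{t_k}$, $k\in\mathcal K$. We call the resulting finite set a \emph{fibre}. On a fibre the free digits are independent and uniformly distributed.
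\smallskip

\emph{Step 1: the effect of changing digits.} We use three facts.
\begin{itemize}
\item[(a)] If $t_k\le j\le J$, then $2^{-k/16}\lesssim d_j/d_J\lesssim2^{k/16}$.
\item[(b)] If $|x-x'|\le b^{-t}$ and $j\le t$, then $\sum_{j'\le j}|\Delta_{j'}(x)-\Delta_{j'}(x')|\lesssim b^{j-t}d_j(x)$.
\item[(c)] Let $t_k+2nk^2\le j\le J$, and change only the digits in $W_{t_k}$. Then $h(b^jx)$ is unchanged. The changes of $\log\alpha_j$ and of all $\xi_t$ with $t\ne t_k$ active at $j$ add up to $O(2^{-5k})$.
\end{itemize}
For (a), note that $\alpha_j\approx\alpha_J$, that the levels up to $k$ contribute a factor $e^{o(\sqrt k)}$, and that boundedly many factors of higher level are switched on or off between $t_k$ and $J$. Fact (b) follows from \eqref{coef} and $b>16$.

In (c), periodicity takes care of $h(b^jx)$ and of the indices $t\geq t_k+nk^2$. An index with $t_k<t<t_k+nk^2$ has level less than $\log_2(nk^2)$, so it is no longer active at $j$. Suppose that $t<t_k$ has level $k'$ and is active at $j$. Then $0<t_k-t<2^{k'-1}$, which forces $k'>k$ and $t_k-t\geq2^k$. Hence
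\[
2^{k'-2}\le j-t\le t_k-t+6\cdot2^k\le7(t_k-t).
\]
Since $x$ moves by at most $b^{-t_k}$, the vector $\xi_t$ changes by $O(b^{nk'^2-2^{k'}/28})$. The sum of these bounds over $k'>k$ is $O(2^{-5k})$. Finally, $\log\alpha_j$ changes by $O(t_kb^{-t_k})$, by \eqref{amp}. This proves (c).

Taking $j=J$ in (c), we see that $d_J$ and $\|\Lambda_J^m\|$ are constant on each fibre up to bounded factors. Fix a point $x^0$ of the fibre and put $D:=d_J(x^0)$.
\smallskip

\emph{Step 2: reduction to an independent sum.} Cut $[1,J]$ at the right endpoints of the intervals $A_{t_k}$. Let $G_k$ be the sum of $\Delta_j$ over the piece containing $A_{t_k}$. The last piece has bounded length and contributes $O(D)$.

By (a) and (b), the windows of levels below $k$ affect $G_k$ by $O(b^{-2^{k-1}}2^{k/16}D)$. By (a) and (c), the window of a level $k'>k$ affects it by $O(2^{-3k'}D)$. Let $G_k'$ be obtained from $G_k$ by giving the digits in all the other free windows their values at $x^0$. Then the $G'_k$ are independent on the fibre, and
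\begin{equation}\label{indep}
F_J=\sum_{k\in\mathcal K}G_k'+O(D).
\end{equation}

Let $\Gamma_k(\xi)$ be the value of $G_k(x^0)$ when the vector $\xi_{t_k}$ in the defining formulas is replaced by $\xi\in[-1,1]^n$. We apply (b) to the terms with $j\le t_k$, (a) to the next $2nk^2$ terms, and (a) and (c) to the rest. This gives
\begin{equation}\label{model}
G_k'=\Gamma_k(\hat\xi_{t_k})+O(2^{k/8}D).
\end{equation}
For odd $k$ we have $\Gamma_k(\xi)=\Gamma_k(0)+M_k\xi$, where by (a)
\begin{equation}\label{Mk}
2^{k/4}D\lesssim M_k:=2^{-k/2}\sum_{j\in A_{t_k}}d_j(x^0)\lesssim2^{3k/4}D .
\end{equation}

\emph{Step 3: the top level.} On the dyadic interval $A:=A_{t_m}$, the quantities $\alpha_j$, $\epsilon_j$ and the product $\Lambda^+$ of the factors of level above $m$ do not depend on $j$. Put $D^+:=\alpha_j\|\Lambda^+\|$, evaluated at $x^0$. Then
\[
\Gamma_m(\xi)=\mathrm{const}+\kappa|A|D^+\,O\big(\Lambda(z)w+|\ee+z|\,w'\big),\qquad z=\beta_m\xi .
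\]
Here $O$ is an orthogonal matrix, $w$ is the average of $\Lambda_j^m\ee$ over $j\in A$, and $\kappa Ow'$ is the average of $\|\Lambda_j^m\|(h(b^jx^0)+\zeta_j+\vartheta_j)$.

Call $x^0$ \emph{good} if $|w-\ee|+|w'|\le c(n)$, where $c(n)$ is so small that $z\mapsto\Lambda(z)w+|\ee+z|w'-z$ is then $\frac12$-Lipschitz on $|z|\le\frac12$. For $j\in A$ the variables $X_j^m$ do not depend on the first $i$ digits, and $|\zeta_j-\zeta_j^m|\lesssim2^{-m/2}$. So, if $k_0$ was chosen large enough, \eqref{mom} and Lemma~\ref{lem-conc} show that the points which are not good have $\PP_Q$-measure $O(2^{-nm})$. We may therefore discard the fibres without good points, and take $x^0$ good on the others. Then $\Gamma_m(\hat\xi_{t_m})$ has density $O((2^m\beta_mD^+)^{-n})$, and its range has diameter $O(2^m\beta_mD^+)$.
\smallskip

\emph{Step 4: conclusion.} Apply Lemma~\ref{lem-smooth} to the $G_k'$, in increasing order of levels. The product in that lemma is bounded, by \eqref{model} and \eqref{Mk}. In view of \eqref{indep}, for every $y\in\Rn$ the probability on the fibre that $|F_J-y|\le C_1d_J$ is at most
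\begin{equation}\label{fibre}
C\Big(\frac D{2^m\beta_mD^+}\Big)^n\lesssim(2^m\beta_m)^{-n}\|\Lambda_J^m\|^n .
\end{equation}
In the last step we used again that boundedly many factors of level at least $m$ are switched between $t_m$ and $J$.

Only boundedly many $y\in Y$ matter on a given fibre. Indeed, by \eqref{indep}--\eqref{Mk} the range of $F_J$ there has diameter $O(2^m\beta_mD^++2^{3m/4}D)$. The second term is bounded by \eqref{dsmall}. If $A$ lies in the $q$-th epoch, then $q\geq m$, and both $\|\Lambda^+\|$ and $\beta_m/\beta_q$ are $O(2^{(q-m)/2})$. So the first term is $O(\beta_q\|a_q\|_\infty)$, which is bounded by \eqref{amp}.

It remains to average \eqref{fibre} over the fibres. Since $\Lambda_J^m$ does not depend on the first $i$ digits, \eqref{mom} completes the proof.
\end{proof}

\subsection*{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Let $g$ be given by Lemma~\ref{lem-interp}, and let $P:=(0,1)^{n-1}\times(0,b^{-2})$. Let $\phi:B\to P$ be the radial map $z\mapsto z|z|/|z|_\infty$ followed by a sense-reversing affine map of $(-1,1)^n$ onto $P$. It is bi-Lipschitz, and the height of $\phi(z)$ is at least $c(1-|z|)$. For a small $\varepsilon>0$ put
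\[
f:=Z(\varepsilon\,g\circ\phi).
\]
This mapping is $K(n)$-quasiregular, omits the origin, and satisfies $\log|f|=\varepsilon\langle g\circ\phi,\ee\rangle$. The $d_j$ are uniformly bounded, so $\log|f|$ is $1$-Lipschitz with respect to $\rho$ if $\varepsilon$ is small. Thus $f$ is in the Miniowitz class, with $C=\alpha=1$.
\smallskip

\emph{Multiplicity.} Fix $y$ and let $Y:=\varepsilon^{-1}Z^{-1}(y)$. Consider a box $Q'\times[b^{-j-1},b^{-j}]$, where $j\geq2$ and $Q'$ is a $b$-adic cube of side $b^{-j}$. After rescaling and a reflection, $g$ satisfies $|Dg|\le C$ and $J_g\geq1/C$ on a fixed neighbourhood of the box. Mappings with these bounds have uniformly bounded multiplicity on compact subsets, see \cite[Theorem 4.12]{MV}. The image of the box has diameter $O(d_j)=O(1)$. So the box contains boundedly many points of $g^{-1}(Y)$, and none unless $\dist(F_j,Y)\lesssim d_j$ on all of $Q'$.

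By the formulas for $\cosh\rho$ in the ball and in the half-space, $\phi$ maps a hyperbolic ball of radius $R$ into a hyperbolic ball of the half-space of radius $R+C$. Let $(x_0,s_0)$ be the centre of the latter. Its points $(x,s)$ satisfy $|\log(s/s_0)|\le R+C$ and $|x-x_0|^2\lesssim e^Rss_0$. Write $s_0\approx b^{-j_0}$ and $M:=R/\log b$. Only the layers $b^{-j-1}\le s\le b^{-j}$ with $|j-j_0|\le M+C$ are met. In such a layer the relevant part of $P$ lies over boundedly many $b$-adic cubes of side $b^{m_j-j}$, where
\[
m_j:=\min\big\{j,\ \max\{1,\lceil(M+j-j_0)/2\rceil\}\big\}\le M+C .
\]
Each value is taken by $m_j$ boundedly many times. Proposition~\ref{prop-spread} now gives
\[
\Nf(R)\lesssim\sum_{1\le m\le M+C}b^{m(n-1)}\Big(\frac{\ell(m)}m\Big)^n\lesssim e^{(n-1)R}\Big(\frac{\ell(R)}R\Big)^n,\qquad R\geq1 .
\]

\emph{Size.} For $j$ in the $q$-th epoch write
\begin{equation}\label{shape}
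F_j=\kappa\tau_ja_q\,\ee+\Xi_j,\qquad\tau_j:=2^{-q}\sum_{2^q\le j'\le j}\epsilon_{j'},\qquad\Xi_j:=\sum_{j'\le j}\alpha_{j'}(\Delta^0_{j'}-\E\Delta^0_{j'}).
\end{equation}
During each epoch with $q\geq1$, $\tau_j$ rises to $\frac12$ and returns to $0$. Apply Lemma~\ref{lem-conc} with $m=q+1$ to the initial segments of the two halves of the epoch. Outside a set of measure $2^q\exp(-2^{\sqrt q/2})$, the vector $\Xi_j$ stays within $O(\eta_{q+1}\|a_q\|_\infty)$ of $\Xi_{2^q-1}$ throughout the epoch. At every point it stays within $Ce^{o(\sqrt q)}$ of it. By \eqref{amp} and the Borel--Cantelli lemma, $\Xi_j$ converges almost everywhere. If $q$ is the last exceptional epoch at a point, then $\Xi^*:=\sup_j|\Xi_j|\le Ce^{o(\sqrt q)}$ there. Hence
\begin{equation}\label{expint}
\E\,e^{p\,\Xi^*}<\infty\qquad\text{for all }p<\infty .
\end{equation}

We also have $|F_j|=o(j)$ uniformly, so $|f\circ\phi^{-1}(x,s)|\le C_\gamma s^{-\gamma}$ for every $\gamma>0$. The map $\phi$ takes spheres centred at the origin to boundaries of boxes concentric with $P$. Therefore all faces except the bottom one make a bounded contribution to the integral means of $|f|^p$, for each $p$. For the same reason the boundary values on the other faces of $P$, which exist by continuity, lie in every $L^p$.

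Let $\Sigma\subset\Sn$ correspond to the bottom of $P$; it has positive measure. If $\om\in\Sigma$, $\phi(\om)=(x,0)$, $z\in\Gamma(\om)$, and $\phi(z)$ has height comparable to $b^{-j}$, then $g(\phi(z))=F_j(x)+o(1)$ by \eqref{dsmall}. Likewise $g(x,s)=F_j(x)+o(1)$ for $s\approx b^{-j}$. It remains to choose the functions $\varphi_l$.
\smallskip

\emph{The mapping $f_1$.} Let $(z_l)$ be dense in $[0,1]^{n-1}$, and put
\[
\varphi_l(x):=\min\Big\{l,\ \sqrt{\log(3+|x-z_l|^{-1})}\Big\}.
\]
For every $p$ we have $\sup_l\E e^{p\varphi_l}<\infty$. Since $\sum_l2^{-|q-q_l|}\le3$, Jensen's inequality gives $\sup_q\E e^{pa_q}<\infty$. By \eqref{shape} and \eqref{expint}, $f\in\Hp$ for all $p$. On the other hand $a_{q_l}\geq\varphi_l$, and $\sup_l\varphi_l=\infty$ everywhere on $[0,1]^{n-1}$. So almost everywhere $\langle F_j,\ee\rangle$ is unbounded above, although it converges along the ends of the epochs. Thus, almost everywhere on $\Sigma$, we have $f^*=\infty$ and there is no radial limit.
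\smallskip

\emph{The mapping $f_2$.} Let $z_0$ be the centre of $[0,1]^{n-1}$, and put
\[
\varphi_l(x):=2^{-l}+l\max\{0,1-l|x-z_0|\}.
\]
For $x\neq z_0$ we have $\sum_qa_q(x)\le2+3\sum_l\varphi_l(x)<\infty$. Hence $F_j\to\lim\Xi_j$ almost everywhere. So $\tilde f$ exists almost everywhere, and it lies in every $L^p$ by \eqref{expint}. Now let $j$ be the time in the $q_l$-th epoch with $\tau_j=\frac12$. On the ball $|x-z_0|<1/(2l)$ we have $\langle F_j,\ee\rangle\geq\kappa l/4-\Xi^*$, while $\PP(\Xi^*>\kappa l/8)\lesssim e^{-l}$. For large $l$ the corresponding integral mean of $|f|^p$ is thus at least $c\,l^{1-n}e^{p\varepsilon\kappa l/8}$. This tends to infinity for every $p>0$.
\end{proof}

\section*{Appendix}

Here we prove the interpolation lemma. We first inflate one folded surface into a finer one, and then stack rescaled copies of this deformation.

\begin{proof}[Proof of Lemma~\ref{lem-interp}]
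After rescaling $x$ we may assume that $\co$, $\si$ and $h$ have period $4$. Then $|\si|+|\co|=1$ and $\si'=\sgn\co$. Let $b\equiv1\pmod4$ and $H(x):=b\,h(x/b)$. In Step 1 all constants depend only on $n$, and not on $b$.
\smallskip

\emph{Step 1.} We construct a locally Lipschitz map $\Psi:\R^{n-1}\times[0,\infty)\to\Rn$ such that:
\begin{itemize}
\item $\Psi(x,0)=H(x)$, $|\Psi|\lesssim b+r$, and $\Psi(x,r)=H(x)+rh(x)$ for $r\geq r_1$, where $r_1$ is a constant;
\item the matrix with columns $\partial_1\Psi/(1+r),\dots,\partial_{n-1}\Psi/(1+r),\partial_r\Psi$ has bounded entries and determinant at least $c>0$.
\end{itemize}

Call an even integer $p$ a \emph{node} if $\co(p)=\sgn\co(p/b)$. Since $b\equiv1\pmod4$, consecutive nodes are at distance $2$ or $4$, and every zero of $\co(\cdot/b)$ is the midpoint of two consecutive nodes. Write $u\in\R$ as $p+\mu(z-p)$, where $p$ is a node, $z$ is an adjacent midpoint and $0\le\mu\le1$. For $0<r\le1$ put
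\[
S_r(u):=p+\min\Big\{1,\frac{2\mu}{2-r}\Big\}(z-p),\qquad T_r(u):=p+\max\Big\{0,1-\frac{2(1-\mu)}r\Big\}(z-p).
\]
Let $\varepsilon_0>0$ be small and $\lambda=\lambda(r):=\min\{1,\varepsilon_0\log^+(\varepsilon_0r)\}$. Thus $\lambda=0$ for $r\le1/\varepsilon_0$, $0\le r\lambda'\le\varepsilon_0$, and $\lambda=1$ from some $r_1$ on. For $r\geq1$ put
\[
S_r:=(1-\lambda)S_1+\lambda\,\mathrm{id},\qquad T_r:=(1-\lambda)T_1+\lambda\,\mathrm{id}.
\]
Letting $S_r$ and $T_r$ act on each coordinate, define
\[
\Psi(x,r):=H(S_rx)+r\,h(T_rx).
\]
For $r\le1$ the derivatives of $S_r$ with respect to $u$ and $r$ are $O(1)$, and those of $T_r$ are $O(1/r)$. So $\Psi$ extends to $r=0$, and all the required properties are clear except the lower bound for the determinant.

For $i<n$ the component $\Psi_i$ depends only on $x_i$ and $r$. With $\sigma_i:=\sgn\co(T_rx_i)$,
\[
\partial_i\Psi_i=\sgn\co(S_rx_i/b)\,S_r'(x_i)+r\sigma_iT_r'(x_i).
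\]
Call $x_i$ \emph{flat} if $\mu<1-\min\{r,1\}/2$, and \emph{turning} if the opposite inequality holds. At a flat point both signs equal $\co(p)$, and
\[
\sigma_i\partial_i\Psi_i\geq1+r\lambda,\qquad|\si(T_rx_i)|\le\lambda .
\]
At a turning point $S_r'=\lambda$, and $\sigma_i\partial_i\Psi_i\geq\max\{1,r/2\}$.

Near almost every point, $\sigma:=\prod_i\sigma_i$ is constant and the minimum in the last coordinate of $h(T_rx)$ is attained at a fixed index $i_0$. Using $|\co|=1-|\si|$, we find there
\[
\sigma\Psi_n=r\mp\Psi_{i_0}+G(S_rx),\qquad G:=\sigma H_n\pm H_{i_0},
\]
and $G$ is $2$-Lipschitz. Let $r\mapsto x(r)$ be the curve along which $\Psi_1,\dots,\Psi_{n-1}$ are constant. Then
\[
J_\Psi=\prod_{i<n}\partial_i\Psi_i\cdot\frac{\mathrm d}{\mathrm dr}\Psi_n(x(r),r)=\prod_{i<n}|\partial_i\Psi_i|\cdot\Big(1+\frac{\mathrm d}{\mathrm dr}G(S_rx(r))\Big).
\]
If $r<1/\varepsilon_0$, then $S_rx(r)$ is locally constant. Indeed, $S_rx_i=z$ at turning points, and $\Psi_i=b\si(S_rx_i/b)$ at flat ones. If $r>1/\varepsilon_0$, then $|\partial_r\Psi_i|\le|\si(T_rx_i)|+C\varepsilon_0$. The bounds above give $|x_i'(r)|\lesssim1/r+\varepsilon_0\lesssim\varepsilon_0$, so $S_rx(r)$ moves with speed $O(\varepsilon_0)$. We fix $\varepsilon_0$ so small that $J_\Psi\geq\frac12\prod_i|\partial_i\Psi_i|$. Every factor is at least $1$, and at least $r/2$ when $r\geq r_1$. Hence $J_\Psi\gtrsim(1+r)^{n-1}$, as required.
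\smallskip

\emph{Step 2.} Take $b>\max\{16,8r_1\}$ and put $F_0:=0$. On the layer $b^{-j-1}\le s\le b^{-j}$ use the variables $X:=b^{j+1}x$ and $r\in[0,b]$. Here $r$ is the affine function of $s$ which equals $0$ at $s=b^{-j}$ and $b$ at $s=b^{-j-1}$. Define
\[
g:=F_{j-1}+v_j+\frac{d_j}b\,\Psi\Big(X,\frac{d_{j+1}}{d_j}r\Big)+\frac rb\,v_{j+1}.
\]
Then $g=F_j$ for $r=0$ and $g=F_{j+1}$ for $r=b$, so the layers fit together.

Consider the matrix with columns
\[
\frac{b\,\partial_{X_i}g}{d_j(1+r)}\quad(i<n),\qquad\frac{b\,\partial_rg}{d_j}.
\]
Its main part is obtained by differentiating only the term with $\Psi$, treating $d_j$ and $d_{j+1}$ as constants. By Step 1 and \eqref{coef}, this part has bounded entries and determinant bounded below, independently of $b$. The remainder is $O(\delta+1/b)$. This follows from \eqref{coef}, from $|\Psi|\lesssim b$, and from
\[
|DF_{j-1}|\lesssim\sum_{i<j}b^id_i\lesssim b^{j-1}d_j .
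\]
We fix $b$ large and $\delta$ small, depending only on $n$, so that the whole matrix has determinant bounded below. Returning to the variables $(x,s)$, and noting that $r$ decreases as $s$ increases, we obtain the assertion.
\end{proof}

\begin{thebibliography}{KMV}

\bibitem[AC]{AC} T. Adamowicz, I. Caama\~no, \emph{Hardy spaces and quasiregular mappings: averaged derivatives and the $\mathbb{BMO}$ case}, arXiv:2605.13655.

\bibitem[AG]{AG} T. Adamowicz, M. J. Gonz\'alez, \emph{Hardy spaces and quasiregular mappings}, arXiv:2309.12947.

\bibitem[AK]{AK} K. Astala, P. Koskela, \emph{$H^p$-theory for quasiconformal mappings}, Pure Appl. Math. Q. 7 (2011), 19--50.

\bibitem[BPP]{BPP} I. Benjamini, R. Pemantle, Y. Peres, \emph{Unpredictable paths and percolation}, Ann. Probab. 26 (1998), 1198--1211.

\bibitem[D]{D} S. Das, \emph{Averaged derivatives and reverse inequalities in quasiregular Bergman spaces}, arXiv:2610.14837.

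\bibitem[HM]{HM} O. H\"aggstr\"om, E. Mossel, \emph{Nearest-neighbor walks with low predictability profile and percolation in $2+\varepsilon$ dimensions}, Ann. Probab. 26 (1998), 1212--1231.

\bibitem[Ho]{Ho} C. Hoffman, \emph{Unpredictable nearest neighbor processes}, Ann. Probab. 26 (1998), 1781--1787.

\bibitem[J]{J} P. W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. 102 (1990), 1--15.

\bibitem[KMV]{KMV} P. Koskela, J. Manfredi, E. Villamor, \emph{Regularity theory and traces of $\mathcal A$-harmonic functions}, Trans. Amer. Math. Soc. 348 (1996), 755--766.

\bibitem[MV]{MV} O. Martio, J. V\"ais\"al\"a, \emph{Elliptic equations and maps of bounded length distortion}, Math. Ann. 282 (1988), 423--443.

\bibitem[NS]{NS} D. A. Nicks, D. J. Sixsmith, \emph{Periodic domains of quasiregular maps}, arXiv:1509.06723.

\bibitem[R]{R} S. Rickman, \emph{Quasiregular mappings}, Springer, Berlin, 1993.

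\bibitem[Z]{Z} M. Zinsmeister, \emph{A distortion theorem for quasiconformal mappings}, Bull. Soc. Math. France 114 (1986), 123--133.

\end{thebibliography}

\end{document}
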